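\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Mom}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title[Optimal exponents for embeddings of Wasserstein spaces]{Optimal H\"older exponents for embeddings of Wasserstein spaces under moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three embeddings of the $p$-Wasserstein space over $\R^d$ on sets of measures with bounded $q$-th moment. Letrouit and M\'erigot proved that they are bi-H\"older when $q>p$. They gave counterexamples for $q=p$, leaving open the sliced-Wasserstein embedding with non-integer $p$. We show that the threshold disappears in this case: the sliced-Wasserstein embedding is bi-H\"older on the balls of the Wasserstein space exactly when $p$ is not an integer. It follows that, for every $p\geq1$, these balls admit a bi-H\"older embedding into a Hilbert space. We also find the optimal H\"older exponents of the sliced-Wasserstein and energy-kernel embeddings for all admissible $p$ and $q$, and we prove a sharp, dimension-free stability estimate for optimal transport maps for every cost $|x-y|^p$, $p>1$.
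\end{abstract}

\maketitle

\section{Introduction}

Let $(\Prob_p(\R^d),W_p)$ be the space of probability measures with finite $p$-th moment, equipped with the Wasserstein distance. On the line, quantile functions identify it with a convex subset of $L^p(0,1)$. In dimension $d\geq2$, which we assume throughout, there is no such description. In applications one therefore maps measures into a linear space and hopes that distances are not distorted too much. This cannot succeed globally: Andoni, Naor and Neiman \cite{ANN} proved that, for $p>1$ and $d\geq3$, the space $\Prob_p(\R^d)$ does not embed coarsely into any Banach space of non-trivial type.

Letrouit and M\'erigot \cite{LM} showed that this obstruction is absent on the sets
\[
\Mom_{q,R}=\Big\{\mu\in\Prob(\R^d) : \int|x|^q\dd\mu\leq R^q\Big\},\qquad \Mom_{\infty,R}=\Prob(B_R),
\]
where $B_R$ is the closed ball of radius $R>0$ centered at $0$. They consider the linearized optimal transport (LOT), sliced-Wasserstein (SW) and kernel mean (KME) embeddings, whose definitions are recalled below. Their main theorem states that all three are bi-H\"older on $(\Mom_{q,R},W_p)$ when $q>p$. In the critical case $q=p$, where $\Mom_{p,R}$ is the ball of radius $R$ around $\delta_0$, they construct counterexamples for LOT, for KME, and for SW with integer $p$. The case of SW with non-integer $p$ is left open there. Their exponents all tend to $0$ as $q\downarrow p$, and are shown to be optimal only for LOT with $p=2$.

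We settle the open case, in which the threshold $q>p$ turns out not to apply, and we sharpen all three estimates.

\begin{theorem}[Informal]
Let $1\leq p\leq q<\infty$, and equip $\Mom_{q,R}$ with $W_p$.
\begin{enumerate}
\item The SW embedding is bi-H\"older on $\Mom_{q,R}$ if and only if $q>p$ or $p\notin\N$. The optimal exponent of its inverse is given by \eqref{e:gamma}, and stays bounded away from $0$ as $q\downarrow p$.
\item For $q>p$, the optimal exponent of the inverse of the KME is given by \eqref{e:delta}.
\item For $q>p>1$, the LOT embedding is H\"older with the dimension-free exponent $\frac{q-p}{p(2q-p+1)}$, for every source with bounded density and bounded support.
\end{enumerate}
\end{theorem}

The precise statements follow. We write $p'$ for the conjugate exponent of $p$, and $\mathrm d\theta$ or $\mathrm de$ for the uniform probability measure on $\Sph$. The notation $A\lesssim B$ means $A\leq CB$, with $C$ depending only on the fixed parameters, and $A\asymp B$ means $A\lesssim B\lesssim A$.

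\subsection{Embedding via linearized optimal transport}

Fix $p>1$ and an absolutely continuous probability measure $\rho$ with bounded support. For $\mu\in\Prob_p(\R^d)$, let $T_\mu\in L^p(\rho,\R^d)$ be the unique optimal map from $\rho$ to $\mu$ for the cost $|x-y|^p$, see \cite{GM}. The LOT embedding is $\mu\mapsto T_\mu$. It satisfies $W_p(\mu,\nu)\leq\|T_\mu-T_\nu\|_{L^p(\rho)}$, so only an upper bound is at stake.

\begin{theorem}\label{t:lot}
Let $\rho$ have bounded density and bounded support, and let $1<p<q\leq\infty$. Set
\[
\alpha=\frac{q-p}{p(2q-p+1)},\qquad \frac1r=1-\frac{(p-2)_+}{q},
\]
with $\alpha=\frac1{2p}$ and $r=1$ if $q=\infty$. Then $1\leq r\leq p$, and there is $C=C(\rho,p,q,R)$ such that
\begin{equation}\label{e:lot}
\forall\mu,\nu\in\Mom_{q,R},\qquad \|T_\mu-T_\nu\|_{L^p(\rho)}\leq C\,W_r(\mu,\nu)^\alpha\leq C\,W_p(\mu,\nu)^\alpha .
\end{equation}
Moreover, for all $p,q,R$ there is a source $\rho$, uniform on a bounded open set, for which the first inequality fails with any exponent larger than $\alpha$.
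\end{theorem}

For $p=2$ this exponent is known. It is due to M\'erigot \cite{Mer} for $q=\infty$ and appears in \cite[Theorem 1.4]{LM} for $q<\infty$; see \cite{Ford,Ruan,WW1} for the quadratic cost with more general sources. For $p\neq2$, Mischler and Trevisan \cite{MT} treated bounded targets, and \cite[Theorem 1.5]{LM} treats $q<\infty$ with an exponent depending on $d$, for densities bounded above and below on a convex set. Theorem \ref{t:lot} provides the dimension-free estimate anticipated in \cite[Remark 2.1]{LM}. As in \cite{Mer}, we bound the distance between the maps by a duality gap. The new ingredient is a one-dimensional comparison argument that replaces the convexity of Brenier potentials.

The optimality statement concerns $W_r$ and the worst source. We do not determine the best exponent with respect to $W_p$ for a prescribed source. It can be larger: for $p=2$, $q=\infty$ and log-concave $\rho$, the exponent $1/3$ holds \cite{OAI,WW2}.

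\subsection{Embedding via sliced Wasserstein distances}

Let $\mu_\theta$ be the image of $\mu$ under $x\mapsto\sca x\theta$, and let $Q_{\mu_\theta}$ be its quantile function. The SW embedding is $\Phi_p(\mu)(\theta,u)=Q_{\mu_\theta}(u)$, and
\[
SW_p(\mu,\nu):=\|\Phi_p(\mu)-\Phi_p(\nu)\|_{L^p(\Sph\times(0,1))}=\Big(\int_{\Sph}W_p^p(\mu_\theta,\nu_\theta)\dd\theta\Big)^{1/p}\leq W_p(\mu,\nu).
\]
The reverse inequality is governed by
\begin{equation}\label{e:gamma}
\gamma=\min\Big\{\frac1{1+b},\ \frac{q}{p(q+b)}\Big\},\qquad\text{where } b=1+\frac{d-2}{\min\{p,2\}}.
\end{equation}

\begin{theorem}\label{t:sw}
Let $1\leq p<q<\infty$, or let $q=p\in(1,\infty)\setminus\N$. There is $C=C(d,p,q)$ such that, for all $\mu,\nu\in\Mom_{q,R}$ and $s=SW_p(\mu,\nu)/R$,
\begin{equation}\label{e:sw}
W_p(\mu,\nu)\leq CRs^\gamma ,
\end{equation}
with an additional factor $\log(2+1/s)^{1/p}$ when the two terms in the minimum \eqref{e:gamma} coincide. In all cases, \eqref{e:sw} fails with any exponent larger than $\gamma$.
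\end{theorem}

In particular, for non-integer $p$ and all $\mu,\nu\in\Prob_p(\R^d)$,
\[
W_p(\mu,\nu)^{p+b}\lesssim SW_p(\mu,\nu)\Big(\int|x|^p\dd(\mu+\nu)\Big)^{\frac{p+b-1}p}.
\]
For integer $p$, on the other hand, \cite[Theorem 3.5]{LM} provides $\mu_n,\nu_n\in\Mom_{p,1}$ with $SW_p(\mu_n,\nu_n)\to0$ and $\liminf W_p(\mu_n,\nu_n)>0$. The classification is therefore complete. Integers play a similar role in the Cram\'er--Wold problem for regularly varying distributions \cite{BDM,HL,BL}, and the critical case of Theorem \ref{t:sw} can be seen as a quantitative counterpart of those results.

For measures on a ball, H\"older comparisons go back to Bonnotte \cite{Bon}. The optimal exponent $\min\{\frac1{1+b},\frac1p\}$ was found by Carlier, Figalli, M\'erigot and Wang \cite{CFMW} for $p=1$ and by Zighem \cite{Zig} for all $p$. It is the limit of $\gamma$ as $q\to\infty$. Under moment bounds, \cite[Theorem 1.8]{LM} gives $\frac{q-p}{p(dq-1)}$ in odd dimensions, and slightly less in even ones. By comparison,
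\[
\gamma=\frac1d\quad\text{for } p=1,\ q>1,\qquad\qquad \gamma=\min\Big\{\frac2{d+2},\frac q{2q+d}\Big\}\quad\text{for } p=2,\ q>2.
\]
If $p<1+b$ and $q>\frac{pb}{1+b-p}$, nothing is lost with respect to the compactly supported case.

Our proof follows the scheme of \cite{Zig}, which combines a multiscale bound on $W_p^p$ with the ridge decompositions of \cite{CFMW}. What is new is the treatment of large scales. We use a multiscale inequality whose test functions vanish near the origin. This allows us to subtract Taylor polynomials from their ridge profiles, and the corrected profiles can be summed over all scales when $p\notin\N$.

Since the exponent $p$ can be changed by a Mazur map, the theorem has a consequence for integer $p$ as well. It shows that the obstruction of \cite{ANN} disappears on every bounded set.

\begin{corollary}\label{c:hilbert}
For every $p\geq1$ and $R>0$, the ball $(\Mom_{p,R},W_p)$ admits a bi-H\"older embedding into a Hilbert space.
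\end{corollary}

\subsection{Kernel mean embeddings}

Let $\beta\in(0,1)$ and $\kappa_\beta(x,y)=|x|^{2\beta}+|y|^{2\beta}-|x-y|^{2\beta}$. The KME sends $\mu$ to $\int\kappa_\beta(x,\cdot)\dd\mu(x)$ in the reproducing kernel Hilbert space of $\kappa_\beta$. The induced distance is the energy distance $d_\beta$, given by
\[
d_\beta(\mu,\nu)^2=\iint\kappa_\beta(x,y)\dd(\mu-\nu)(x)\dd(\mu-\nu)(y).
\]
It satisfies the sharp bound $d_\beta\lesssim W_1^\beta$, see \cite{CFFM}. For the converse, set
\begin{equation}\label{e:delta}
\delta=\min\Big\{\frac2{d+2\beta},\ \frac{q-p}{p(q-\beta)}\Big\}.
\end{equation}

\begin{theorem}\label{t:kme}
Let $1\leq p<q<\infty$. There is $C=C(d,p,q,\beta)$ such that, for all $\mu,\nu\in\Mom_{q,R}$ and $s=d_\beta(\mu,\nu)/R^\beta$,
\begin{equation}\label{e:kme}
W_p(\mu,\nu)\leq CRs^\delta,
\end{equation}
with an additional factor $\log(2+1/s)^{1/p}$ when the two terms in the minimum \eqref{e:delta} coincide. In all cases, \eqref{e:kme} fails with any exponent larger than $\delta$.
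\end{theorem}

The previous exponent, derived in \cite[Theorem 1.11]{LM} from the work of Modeste and Dombry \cite{MD}, was $\frac{q-p}{pq(d+\beta+1)-p\beta}$. In Theorems \ref{t:sw} and \ref{t:kme}, once the other parameters are fixed, the logarithm appears for at most one value of $q$. We do not determine its optimal power.

\section{Proofs for embedding via linearized optimal transport}

Let $c(z)=|z|^p/p$ and $J(z)=\nabla c(z)=|z|^{p-2}z$, and let $L$ be such that $\rho$ is supported in $B_L$.

\subsection{Proof of the estimate \eqref{e:lot}}

The following lemma says that two almost minimizers of $y\mapsto c(x-y)-\psi(y)$ are close for most $x$.

\begin{lemma}\label{l:coercive}
Let $S\geq L+1$ and let $\psi$ be continuous on $B_S$. For $x\in\R^d$ and $y\in B_S$, set
\[
g(x,y)=c(x-y)-\psi(y)-\min_{y'\in B_S}\big(c(x-y')-\psi(y')\big)\geq0 .
\]
For every Borel set $E\subset B_L$, all Borel maps $Y_0,Y_1:E\to B_S$ and every $h\in(0,1]$,
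\[
\int_E|Y_0-Y_1|^p\dd\rho\lesssim S^ph+\frac Sh\int_E\big(g(x,Y_0(x))+g(x,Y_1(x))\big)\dd\rho(x),
\]
with a constant depending only on $p$ and $\rho$.
\end{lemma}

\begin{proof}
Set $H(w)=S^{2-p}w$ if $p\geq2$, and $H(w)=|w|^{p'-2}w$ if $p<2$. For $e\in\Sph$, let $k_e(z)=H(\sca e{J(z)})$. For some $C=C(d,p)$:
\begin{itemize}
\item[(a)] $H$ is odd, increasing, and $CS^{2-p}$-Lipschitz on $\{|w|\leq(2S)^{p-1}\}$;
\item[(b)] on $B_{2S}$, the function $k_e$ is $C$-Lipschitz and bounded by $CS$;
\item[(c)] $|z-z'|^p\leq CS^{p-1}\int_{\Sph}|k_e(z)-k_e(z')|\dd e$ for $z,z'\in B_{2S}$.
\end{itemize}
For $p\geq2$, these follow from $|DJ(z)|\lesssim|z|^{p-2}$ and $|J(z)-J(z')|\gtrsim|z-z'|^{p-1}$. For $p<2$, (a) follows from $(p-1)(p'-2)=2-p$, and (b) holds because $k_e$ is positively $1$-homogeneous and $C^1$ away from $0$. By homogeneity and rotation invariance we also have $\int k_e(z)\,e\dd e=z\int|e_1|^{p'}\dd e$, which gives (c).

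Choose a Borel map $Y$ with $g(x,Y(x))=0$ for all $x$, and let $K_e(x)=k_e(x-Y(x))$. Fix $x\in B_L$ and $y\in B_S$, and let $y'=Y(x+he)$. The function $t\mapsto c(x+te-y')-c(x+te-y)$ has increment at most $g(x,y)$ on $[0,h]$, because $y'$ is a minimizer at $x+he$ and $y$ is a minimizer up to $g(x,y)$ at $x$. Hence, for some $t\in[0,h]$,
\[
\sca e{J(x+te-y')}\leq\sca e{J(x+te-y)}+g(x,y)/h .
\]
We apply $H$ and use (a) and (b). Repeating the argument with $-e$, for which $k_{-e}=-k_e$, we obtain
\begin{equation}\label{e:sandwich}
K_e(x+he)-2Ch-CS^{2-p}\frac{g(x,y)}h\leq k_e(x-y)\leq K_e(x-he)+2Ch+CS^{2-p}\frac{g(x,y)}h .
\end{equation}
Let $\Xi_e(x)=K_e(x-he)-K_e(x+he)+4Ch$. Taking $y=Y(x)$ in \eqref{e:sandwich} shows that $\Xi_e\geq0$ on $B_L$. The balls $B_L\pm he$ differ by a set of volume $O(h)$, and $|K_e|\leq CS$ on them. Therefore
\[
\int_E\Xi_e\dd\rho\leq\|\rho\|_\infty\int_{B_L}\Xi_e\dd x\lesssim Sh .
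\]
Finally, \eqref{e:sandwich} with $y=Y_0(x)$ and $y=Y_1(x)$ gives
\[
|k_e(x-Y_0)-k_e(x-Y_1)|\leq\Xi_e(x)+CS^{2-p}h^{-1}\big(g(x,Y_0)+g(x,Y_1)\big).
\]
We integrate in $x$ and $e$, and conclude by (c).
\end{proof}

Let $\mu_0,\mu_1\in\Mom_{q,R}$ be distinct, $T_i=T_{\mu_i}$ and $\varepsilon=W_r(\mu_0,\mu_1)\leq2R$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, there are functions of the form $\psi_i(y)=\inf_{x\in B_L}(c(x-y)-\phi_i(x))$ such that, for $\rho$-a.e.\ $x$, the point $T_i(x)$ minimizes $c(x-\cdot)-\psi_i$ over $\R^d$. For $x\in B_L$, the gradient of $y\mapsto c(x-y)-c(y)$ is $J(y-x)-J(y)=O((1+|y|)^{(p-2)_+})$. Taking infima, we see that $\psi_0-c$ and $\psi_1-c$, and hence $u=\psi_0-\psi_1$, satisfy
\[
|u(y)-u(y')|\lesssim|y-y'|\,(1+|y|+|y'|)^{(p-2)_+}.
\]
We integrate this against an optimal plan for $W_r$. By H\"older's inequality, the moment bound and the definition of $r$,
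\begin{equation}\label{e:gap}
\int u\dd(\mu_0-\mu_1)\lesssim\varepsilon .
\end{equation}
The minimality of $T_1(x)$, and then that of $T_0(x)$, give $\rho$-almost everywhere
\begin{equation}\label{e:gap2}
0\leq\big(c(x-T_0)-\psi_1(T_0)\big)-\big(c(x-T_1)-\psi_1(T_1)\big)\leq u(T_0)-u(T_1).
\end{equation}
Apply Lemma \ref{l:coercive} with $\psi=\psi_1$, $Y_i=T_i$ and $E=\{x\in B_L:\max(|T_0|,|T_1|)\leq S\}$. Almost everywhere on $E$, we have $g(x,T_1)=0$, and $g(x,T_0)$ is the middle term of \eqref{e:gap2}. So \eqref{e:gap} yields
\[
\int_E|T_0-T_1|^p\dd\rho\lesssim S^ph+\frac{S\varepsilon}h .
\]
If $q=\infty$, we conclude with $S=\max\{L+1,R\}$ and $h=(\varepsilon/2R)^{1/2}$. If $q<\infty$, then
\[
\int_{E^c}|T_0-T_1|^p\dd\rho\leq2^pS^{p-q}\int\max(|T_0|,|T_1|)^q\dd\rho\lesssim S^{p-q}.
\]
With $h=S^{-q}$ we get $\|T_0-T_1\|_{L^p(\rho)}^p\lesssim S^{p-q}+S^{q+1}\varepsilon$. The choice $S=(L+1)(2R/\varepsilon)^{1/(2q-p+1)}$ proves \eqref{e:lot}.

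\subsection{Optimality of the exponent}

We adapt the tilted-cell example of \cite[Section 2.2]{LM}. By dilating source and targets together, it suffices to treat one value of $R$. Recall that if $T(x)$ minimizes $c(x-y)-\psi(y)$ over $y$ in a fixed finite set, then $T$ is optimal from $\rho$ to $T_\#\rho$.

For $q=\infty$, let $\rho$ be uniform on $(0,1)\times(-1,1)^{d-1}$. Let $T_\pm(x)$ be the point closest to $x$ among $e_1$ and $z_\pm=-e_1\pm\varepsilon e_2$. The cells $\{T_\pm=z_\pm\}=\{4x_1<\pm2\varepsilon x_2-\varepsilon^2\}$ are disjoint and have the same mass, of order $\varepsilon$. Thus $W_1(T_{+\#}\rho,T_{-\#}\rho)\lesssim\varepsilon^2$, while $\|T_+-T_-\|^p_{L^p(\rho)}\gtrsim\varepsilon$.

Now let $q<\infty$. For $n\geq1$, set
\[
Q=(-1,1)^d,\qquad t_n=-2^{-n},\qquad \tau_n=t_n-2^{-n-1},\qquad \Sigma_n=\{x\in Q:|x_1-t_n|<2^{-n-3}\}.
\]
The slabs $\Sigma_n$ are disjoint, and the hyperplane $\{x_1=\tau_n\}$ strictly separates those of index less than $n$ from the others. Fix $n$ and a large number $S=S_n$, and put
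\[
\varepsilon=S^{p-1-(p-2)_+-q},\qquad w=(\tau_n-3)e_1,\qquad a=(\tau_n+3)e_1,\qquad z=Se_1 .
\]
Note that $\varepsilon\to0$ as $S\to\infty$. Define $(a_\pm,z_\pm)=(a,z\pm\varepsilon e_2)$ if $p\geq2$, and $(a_\pm,z_\pm)=(a\mp\varepsilon e_2,z)$ if $p<2$. Let
\[
F_\pm(x)=c(x-a_\pm)-c(x-z_\pm)-A,
\]
where the constant $A$ is chosen so that $F_\pm(t_ne_1)=0$. The reflection $x_2\mapsto-x_2$ exchanges $F_+$ and $F_-$. As $S\to\infty$, we have $S^{1-p}\nabla F_\pm\to e_1$ uniformly on $Q$. Moreover, by the mean value theorem applied to $t\mapsto t^{p/2}$,
\[
F_+(x)-F_-(x)\asymp\varepsilon S^{(p-2)_+}x_2=S^{p-1-q}x_2\qquad(x\in Q,\ x_2\geq0).
\]
We can therefore choose $S_n\geq2S_{n-1}$ so large that:
\begin{itemize}
\item in $Q$, the functions $F_\pm$ are negative to the left of $\Sigma_n$ and positive to its right;
\item the open sets $E_n^\pm=\{x\in Q:F_\pm>0>F_\mp\}\subset\Sigma_n$ have equal volumes, comparable to $S_n^{-q}$ uniformly in $n$;
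\item the points of $\Sigma_k$ are closer to $w$ than to $a_\pm$ if $k<n$, and closer to $a_\pm$ if $k\geq n$.
\end{itemize}
Let $\rho$ be uniform on $\bigcup_k(E_k^+\cup E_k^-)$. For each $n$, let $T_\pm(x)$ be the point among $w$, $a_\pm$, $z_\pm$ that realizes the minimum of $c(x-w)$, $c(x-a_\pm)$, $c(x-z_\pm)+A$. Then $T_\pm$ equals $w$ on the pieces of index $k<n$, equals $a_\pm$ on $E_n^\mp$, and equals $z_\pm$ on $E_n^\pm$ and on the pieces of index $k>n$.

The measures $\mu_n^\pm=T_{\pm\#}\rho$ thus have the same three weights, and the weights of $a_\pm$ and $z_\pm$ are $O(S_n^{-q})$. Their $q$-th moments are bounded, and
\[
W_r(\mu_n^+,\mu_n^-)\lesssim S_n^{-q/r}\varepsilon=S_n^{p-1-2q},\qquad \|T_+-T_-\|_{L^p(\rho)}^p\gtrsim S_n^p\,\rho(E_n^+)\gtrsim S_n^{p-q}.
\]
Letting $n\to\infty$ completes the proof of Theorem \ref{t:lot}.

\section{Proofs for embedding via sliced-Wasserstein}

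We write $\sigma=\mu-\nu$ and $\hat f(\xi)=\int f(x)e^{-i\sca x\xi}\dd x$.

\subsection{Reduction to smooth test functions}

Let $\zeta$ be a smooth, even probability density supported in $B_1$, and let $(U_i)$ be independent with density $\zeta$. The density $\eta$ of $\sum_{i\leq0}2^iU_i$ is smooth, even, and supported in $B_2$. For $j\in\Z$, set $\eta_j=2^{-jd}\eta(2^{-j}\cdot)$ and
\[
D_j=\int_{|y|>3\cdot2^j}|\eta_j*\sigma|(y)\dd y .
\]

\begin{proposition}\label{p:multi}
For $p\geq1$ and $\mu,\nu\in\Prob_p(\R^d)$, one has $W_p^p(\mu,\nu)\leq32^p\sum_{j\in\Z}2^{jp}D_j$.
\end{proposition}

This is a non-compact version of \cite[Theorem 1.3]{Zig} and a smooth version of the dyadic bounds of \cite{FG}. We prove it in Appendix \ref{s:app}.

For $\lambda\geq3$, let $\F_\lambda$ be the set of functions $f=\eta*\varphi$, where $|\varphi|\leq1$ and $\varphi$ vanishes outside $\{3<|y|\leq\lambda\}$. Such a function vanishes on $B_1$ and outside $B_{2\lambda}$, and its derivatives of each order are bounded independently of $\lambda$ and $\varphi$. In particular,
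\begin{equation}\label{e:sobolev}
\|f\|_{H^N(\R^d)}\leq C_N\lambda^{d/2}\qquad(f\in\F_\lambda,\ N\in\N).
\end{equation}
Split the integral defining $D_j$ at $|y|=2^j\lambda$, and take for $\varphi$ the sign of $(\eta_j*\sigma)(2^j\cdot)$ on $\{3<|y|\leq\lambda\}$. Since $\lambda-2\geq\lambda/3$, this gives a function $f_j\in\F_\lambda$ with
\begin{equation}\label{e:split}
D_j\leq\int f_j(x/2^j)\dd\sigma(x)+(\mu+\nu)\big(\{|x|>2^j\lambda/3\}\big).
\end{equation}
For $\lambda=3$ we have $f_j=0$.

\begin{lemma}\label{l:trunc}
Let $\mu,\nu\in\Mom_{q,1}$, $\ell=2^j$ and $a,A>0$. Assume that $|\int f(x/\ell)\dd\sigma|\leq A\lambda^a$ for all $\lambda\geq3$ and $f\in\F_\lambda$. Then
\[
D_j\lesssim\min\big\{1,\ \ell^{-q},\ (A\ell^{-a})^{\frac q{q+a}}\big\}.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{e:split} with $\lambda=3$. By Markov's inequality, \eqref{e:split} also gives $D_j\lesssim A\lambda^a+(\lambda\ell)^{-q}$ for $\lambda\geq3$. This remains true for $0<\lambda<3$, since $D_j\lesssim\ell^{-q}$. Choose $\lambda^{q+a}=\ell^{-q}/A$.
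\end{proof}

Next we decompose the test functions into ridge functions. Set $\omega_0=1$, and $\omega_n(t)=\min\{t^{n-1},t^n\}$ for $n\geq1$. These functions are nondecreasing on $[0,\infty)$.

\begin{lemma}\label{l:ridge}
Let $n\geq0$ be an integer and $f\in\F_\lambda$. There are smooth functions $g_\theta:\R\to\R$, depending continuously on $\theta$ and vanishing at $0$, and a bounded Borel function $G$ on $\Sph$ such that
\[
f(x)=\int_{\Sph}g_\theta(\sca x\theta)\dd\theta,\qquad |g_\theta'(t)|\leq G(\theta)\,\omega_n(|t|),\qquad \|G\|_{L^{p'}(\Sph)}\leq C(d,n)\,\lambda^b .
\]
\end{lemma}

\begin{proof}
Fourier inversion in polar coordinates gives $f(x)=\int h_\theta(\sca x\theta)\dd\theta$, where
\[
h_\theta(t)=c_d\int_\R\hat f(r\theta)|r|^{d-1}e^{irt}\dd r .
\]
Put $G(\theta)=(n+1)\max_{1\leq k\leq n+1}\|h_\theta^{(k)}\|_\infty$. We estimate $G$ as in \cite[Lemma 3.4]{Zig}. Fix $1\leq k\leq n+1$ and a large integer $N$. By the Cauchy--Schwarz inequality,
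\[
\|h_\theta^{(k)}\|_\infty^2\lesssim\int_\R|\hat f(r\theta)|^2(1+r^2)^N|r|^{d-1}\dd r .
\]
Integrating in $\theta$ and using \eqref{e:sobolev}, we get $\|G\|_{L^2}\lesssim\lambda^{d/2}$.

The function $r\mapsto\hat f(r\theta)$ is the Fourier transform of $f_\theta(t)=\int_{\theta^\perp}f(y+t\theta)\dd y$, all of whose derivatives are $O(\lambda^{d-1})$. The multiplier $(ir)^k|r|^{d-1}(1+r^2)^{-N}$ lies in $H^1(\R)$, so it is the Fourier transform of an integrable function. Hence
\[
\|h_\theta^{(k)}\|_\infty\lesssim\|(1-\partial_t^2)^Nf_\theta\|_\infty\lesssim\lambda^{d-1}.
\]
For $p\geq2$ we conclude that $\|G\|_{L^{p'}}\leq\|G\|_{L^2}\lesssim\lambda^b$. For $p<2$, interpolation between $L^2$ and $L^\infty$ gives the exponent $(d-1)(1-2/p')+d/p'=b$.

We now use that $f$ vanishes near $0$. Differentiating $t\mapsto f(tx)$ at $t=0$ gives
\[
\int_{\Sph}h_\theta^{(k)}(0)\sca x\theta^k\dd\theta=0\qquad\text{for all } k\geq0,\ x\in\R^d .
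\]
So $f$ is also represented by $g_\theta(t)=h_\theta(t)-\sum_{k=0}^nh_\theta^{(k)}(0)t^k/k!$. Taylor's formula gives $|g_\theta'(t)|\leq G(\theta)|t|^n$. If $n\geq1$ and $|t|\geq1$, bounding each term separately gives $|g_\theta'(t)|\leq G(\theta)|t|^{n-1}$.
\end{proof}

\subsection{Proof of the estimate \eqref{e:sw}}

By scaling we take $R=1$, and we may assume $0<s\leq2$. On $\Sph\times(0,1)$, consider
\[
X=\Phi_p(\mu),\qquad Y=\Phi_p(\nu),\qquad V=\max\{|X|,|Y|\},
\]
so that $\|X-Y\|_{L^p}=s$. Since $|\sca x\theta|\leq|x|$, every nondecreasing function $\Psi\geq0$ satisfies
\begin{equation}\label{e:mono}
\int_0^1\Psi(V(\theta,u))\dd u\leq\int\Psi(|x|)\dd(\mu+\nu)(x)\qquad\text{for every }\theta .
\end{equation}
Let $f\in\F_\lambda$, $\ell>0$ and $n\leq q$, and apply Lemma \ref{l:ridge}. We have $|g_\theta(t)|\leq G(\theta)|t|^{\max\{n,1\}}$, so Fubini's theorem applies and
\begin{equation}\label{e:basic}
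\Big|\int f(x/\ell)\dd\sigma\Big|=\Big|\iint\big(g_\theta(X/\ell)-g_\theta(Y/\ell)\big)\dd u\dd\theta\Big|\leq\frac1\ell\iint G\,|X-Y|\,\omega_n(V/\ell)\dd u\dd\theta .
\end{equation}

\medskip
\emph{Case $q>p$.} Let $\tau\in\{0,q/p'\}$ and $n=\lceil\tau\rceil$. Then $n<\tau+1\leq q$ and $\omega_n(t)\leq t^\tau$. By \eqref{e:mono}, $\|GV^\tau\|_{L^{p'}}\leq2\|G\|_{L^{p'}}$. H\"older's inequality in \eqref{e:basic} therefore gives
\[
\Big|\int f(x/\ell)\dd\sigma\Big|\lesssim s\,\ell^{-1-\tau}\lambda^b .
\]
We apply Lemma \ref{l:trunc} with $a=b$ for both values of $\tau$. For $\ell=2^j$, this yields
\[
\ell^pD_j\lesssim\min\big\{\ell^p,\ s^{\frac q{q+b}}\ell^{\,m_0},\ s^{\frac q{q+b}}\ell^{\,m_1}\big\},
\]
where
\[
m_0=p-\frac{q(1+b)}{q+b},\qquad m_1=p-\frac{q(1+b+q/p')}{q+b}=-\frac{(q-p)(b+q/p')}{q+b}<0 .
\]
Let $\ell_0=s^{1/(1+b)}$. By the first bound, the scales $\ell\leq\ell_0$ contribute $O(\ell_0^p)$ to $\sum_j2^{jp}D_j$. By the third, the scales $\ell\geq1$ contribute $O(s^{q/(q+b)})$. In between, the second bound is a geometric progression which equals $\ell_0^p$ at $\ell=\ell_0$ and $s^{q/(q+b)}$ at $\ell=1$. If $m_0\neq0$, Proposition \ref{p:multi} gives
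\[
W_p^p(\mu,\nu)\lesssim s^{\frac p{1+b}}+s^{\frac q{q+b}}\lesssim s^{p\gamma}.
\]
The case $m_0=0$ is exactly the one in which the two terms in \eqref{e:gamma} coincide. We then lose the number of intermediate scales, which is $O(\log(2+1/s))$.

\medskip
\emph{Case $q=p\notin\N$.} The bounds above no longer decay with the scale, so all scales must be handled at once. Let $n=\lfloor p\rfloor$ and
\[
\varpi(t)=t^{1-p}\omega_n(t)=\min\{t^{n-p},t^{n+1-p}\},\qquad\varpi(0)=0 .
\]
Since $n-p<0<n+1-p$,
\begin{equation}\label{e:nonint}
\sup_{t\geq0}\ \sum_{j\in\Z}\varpi(t/2^j)<\infty .
\end{equation}
This is the only place where $p\notin\N$ is used.

Fix $\lambda\geq3$. Let $f_j$ be as in \eqref{e:split}, and let $G_j$ be given by Lemma \ref{l:ridge} for $f_j$. The tail terms in \eqref{e:split} satisfy
\[
\sum_j2^{jp}(\mu+\nu)\big(\{|x|>2^j\lambda/3\}\big)\lesssim\lambda^{-p}\int|x|^p\dd(\mu+\nu)\lesssim\lambda^{-p}.
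\]
For the other terms, \eqref{e:basic} and H\"older's inequality give
\[
\sum_j2^{jp}\Big|\int f_j(x/2^j)\dd\sigma\Big|\leq s\,\|Z\|_{L^{p'}},\qquad Z=V^{p-1}\sum_jG_j\,\varpi(V/2^j).
\]
By \eqref{e:nonint} and Jensen's inequality, $Z^{p'}\lesssim\sum_jG_j^{p'}V^p\varpi(V/2^j)$. The function $t\mapsto t^p\varpi(t/2^j)=2^{j(p-1)}t\,\omega_n(t/2^j)$ is nondecreasing. We may thus apply \eqref{e:mono} for each $j$ and $\theta$, and then \eqref{e:nonint} again:
\[
\|Z\|_{L^{p'}}^{p'}\lesssim\sum_j\|G_j\|_{L^{p'}}^{p'}\int|x|^p\varpi(|x|/2^j)\dd(\mu+\nu)\lesssim\lambda^{bp'}\int|x|^p\dd(\mu+\nu)\lesssim\lambda^{bp'}.
\]
Proposition \ref{p:multi} now gives $W_p^p(\mu,\nu)\lesssim s\lambda^b+\lambda^{-p}$. With $\lambda=3(2/s)^{1/(p+b)}$, we obtain $W_p(\mu,\nu)\lesssim s^{1/(p+b)}=s^\gamma$.

\subsection{Optimality of the exponent}

As in \cite[Section 4]{Zig}, we hide an oscillating perturbation behind a mass concentrated near the origin. Here the perturbation is built on the Fourier side, and we let its mass vary.

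\begin{proposition}\label{p:example}
Let $1\leq p\leq q<\infty$. There is $\varepsilon_0>0$ such that, for all large $\lambda$ and all $\varepsilon\in[\lambda^{-q},\varepsilon_0]$, there are probability measures $\mu^\pm$ with
\[
\int|x|^q\dd\mu^\pm\lesssim\varepsilon\lambda^q,\qquad W_p(\mu^+,\mu^-)\gtrsim\varepsilon^{1/p},\qquad SW_p(\mu^+,\mu^-)\lesssim\varepsilon\lambda^{-b}.
\]
\end{proposition}

Suppose that \eqref{e:sw} holds with an exponent $\gamma'$ for one value of $R$, and hence, by scaling, for all $R$. Apply it to $\mu^\pm$ with $R\asymp\lambda\varepsilon^{1/q}$. The choice $\varepsilon=\varepsilon_0$ gives $1\lesssim\lambda^{1-(1+b)\gamma'}$, and the choice $\varepsilon=\lambda^{-q}$ gives $\lambda^{-q/p}\lesssim\lambda^{-(q+b)\gamma'}$. Letting $\lambda\to\infty$, we find $\gamma'\leq\gamma$. So the proposition completes the proof of Theorem \ref{t:sw}.

\begin{proof}[Proof of Proposition \ref{p:example}]
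Let $k=2$ if $p\leq2$ and $k=d$ if $p>2$, so that $b=\frac k2+\frac{d-k}p$. Write $x=(x',x'')\in\R^k\times\R^{d-k}$.

\emph{Step 1: the perturbation.} The phase $P(\xi')=(\xi_1^2+\dots+\xi_{k-1}^2)/\xi_k^2$ is even and $0$-homogeneous. At $\xi'=e_1+e_k$, its Hessian has determinant $-2^k$, and $|\nabla P|=2\sqrt2$. Let $\chi\neq0$ be a real smooth function supported in a small neighbourhood of this point, on which $\xi_k>0$, $1<|\xi'|<2$, $2<|\nabla P|<3$, and the Hessian is invertible. Define
\[
u_\lambda(x')=\operatorname{Re}\int_{\R^k}\chi(\xi')\,e^{i(\sca{x'}{\xi'}+\lambda P(\xi'))}\dd\xi' .
\]
The Fourier transform of a smooth, compactly supported density on a $k$-dimensional hypersurface with non-vanishing Gaussian curvature is $O(|\cdot|^{-k/2})$, see \cite[Chapter VIII, \S3]{Ste}. Applied to the graph of $P$, this gives $|u_\lambda|+|\nabla u_\lambda|\lesssim\lambda^{-k/2}$. Outside $\{\lambda\leq|x'|\leq4\lambda\}$, the gradient of the phase is $\gtrsim\lambda+|x'|$, so integration by parts gives $|u_\lambda(x')|\leq C_N(\lambda+|x'|)^{-N}$ for all $N$. By Plancherel's theorem, $\|u_\lambda\|_{L^2}$ is a positive constant independent of $\lambda$.

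Let $v\neq0$ be a real Schwartz function on $\R^{d-k}$ with $\hat v$ supported in the unit ball (take $v=1$ if $k=d$). Set $w(x)=\lambda^{k/2-d}u_\lambda(x')\,v(x''/\lambda)$. Then $\int w=0$ and, for large $\lambda$ and all $N$,
\begin{equation}\label{e:w}
|w(x)|\leq C_N\lambda^{-d}(1+|x|/\lambda)^{-N},\qquad|\nabla w|\lesssim\lambda^{-d},\qquad\int_{|x|\geq\lambda}w^2\gtrsim\lambda^{-d}.
\end{equation}
In particular, $m=\int w_+=\int w_-$ is bounded, and we fix $\varepsilon_0$ so that $\varepsilon_0m\leq\frac12$. Let $\rho_0$ be the probability density proportional to $(1+|x|^2)^{-(d+q+1)/2}$, and define
\[
\mu^\pm=(1-\varepsilon m)\rho_0+\varepsilon w_\pm .
\]
The moment bound follows from \eqref{e:w} and $\varepsilon\lambda^q\geq1$.

\emph{Step 2: lower bound on $W_p$.} Let $f(x)=\lambda^dw(x)\min\{1,(2|x|/\lambda-1)_+\}$. By \eqref{e:w}, $f$ is Lipschitz uniformly in $\lambda$, and $\int f\dd(\mu^+-\mu^-)=\varepsilon\int fw\gtrsim\varepsilon$. It vanishes on $B_{\lambda/2}$, and $\mu^\pm(B_{\lambda/2}^c)\lesssim\lambda^{-q-1}+\varepsilon\lesssim\varepsilon$. If $\pi$ is an optimal plan, H\"older's inequality gives
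\[
\varepsilon\lesssim\int_{\max\{|x|,|y|\}>\lambda/2}|x-y|\dd\pi\lesssim\varepsilon^{1/p'}\,W_p(\mu^+,\mu^-).
\]

\emph{Step 3: upper bound on $SW_p$.} Let $F_\theta(t)=\int_{\sca x\theta\leq t}w(x)\dd x$. Its Fourier transform is $\hat w(r\theta)/(ir)$, and by the homogeneity of $P$,
\[
\hat w(r\theta)=c_k\lambda^{-k/2}\big(\chi(r\theta')e^{i\lambda P(\theta')}+\chi(-r\theta')e^{-i\lambda P(\theta')}\big)\,\hat v(\lambda r\theta'').
\]
This vanishes unless $\theta$ lies in $\Theta=\{|\theta''|\leq1/\lambda\}$, a set of measure $O(\lambda^{k-d})$. For $\theta\in\Theta$, it is supported in $1\leq|r|\leq4$. The oscillating factors do not depend on $r$, so all its derivatives in $r$ are $O(\lambda^{-k/2})$. Hence
\[
|F_\theta(t)|\leq C_N\lambda^{-k/2}\,\mathbf 1_\Theta(\theta)\,(1+|t|)^{-N}\qquad\text{for all }N .
\]
The densities of $\mu_\theta^\pm$ are bounded below by $\varrho(t)=c_0(1+t^2)^{-(q+2)/2}$ for some $c_0>0$, and their distribution functions differ by $\varepsilon F_\theta$. Their linear interpolation solves the continuity equation with momentum $\pm\varepsilon F_\theta$. The Benamou--Brenier inequality \cite[Theorem 8.3.1]{AGS} (for $p=1$, the usual formula for $W_1$ on the line) then yields
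\[
W_p^p(\mu_\theta^+,\mu_\theta^-)\leq\varepsilon^p\int_\R|F_\theta|^p\varrho^{1-p}\dd t\lesssim\varepsilon^p\lambda^{-kp/2}\,\mathbf 1_\Theta(\theta).
\]
Integrating in $\theta$ gives $SW_p^p(\mu^+,\mu^-)\lesssim\varepsilon^p\lambda^{-kp/2-(d-k)}=(\varepsilon\lambda^{-b})^p$.
\end{proof}

\subsection{Proof of Corollary \ref{c:hilbert}}

For $a>0$, let $N_a(x)=|x|^{a-1}x$; its inverse is $N_{1/a}$. We have $|N_a(x)-N_a(y)|\lesssim|x-y|^a$ if $a\leq1$, and $|N_a(x)-N_a(y)|\lesssim|x-y|(|x|+|y|)^{a-1}$ if $a\geq1$. By H\"older's inequality, for $p,r\geq1$, the Mazur map $f\mapsto N_{p/r}\circ f$ is bi-H\"older from bounded subsets of $L^p$ onto bounded subsets of $L^r$, with constants independent of the underlying measure.

Applying this to optimal plans shows that $\mu\mapsto(N_{p/r})_\#\mu$ is a bi-H\"older bijection from $(\Mom_{p,R},W_p)$ onto $(\Mom_{r,R^{p/r}},W_r)$. Take $r=3/2$. By Theorem \ref{t:sw}, $\Phi_r$ is bi-H\"older on the latter set, and its image is bounded in $L^r$. We conclude by composing with the Mazur map from $L^r$ to $L^2$.

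\section{Proofs for kernel mean embeddings}

\begin{proof}[Proof of Theorem \ref{t:kme}]
From $|x|^{2\beta}=c_{d,\beta}\int(1-\cos\sca x\xi)|\xi|^{-d-2\beta}\dd\xi$ and $\sigma(\R^d)=0$, we get the classical formula
\begin{equation}\label{e:fourier}
d_\beta(\mu,\nu)^2=c_{d,\beta}\int|\hat\sigma(\xi)|^2|\xi|^{-d-2\beta}\dd\xi .
\end{equation}
By scaling we take $R=1$. Since $W_p\leq2$, we may assume $0<s<1$. For $f\in\F_\lambda$, the Cauchy--Schwarz inequality, \eqref{e:fourier} and \eqref{e:sobolev} give
\[
\Big|\int f(x/\ell)\dd\sigma\Big|\lesssim s\,\|f(\cdot/\ell)\|_{\dot H^{d/2+\beta}}\lesssim s\,\ell^{-\beta}\lambda^{d/2}.
\]
By Lemma \ref{l:trunc} with $a=d/2$, we have for $\ell=2^j$
\[
\ell^pD_j\lesssim\min\big\{\ell^p,\ \ell^{p-q},\ \ell^p(s\,\ell^{-\beta-d/2})^{\frac q{q+d/2}}\big\}.
\]
Let $\ell_0=s^{2/(d+2\beta)}$ and $\ell_1=s^{-1/(q-\beta)}$. The scales $\ell\leq\ell_0$ contribute $O(\ell_0^p)$, and the scales $\ell\geq\ell_1$ contribute $O(\ell_1^{p-q})$. In between, the third bound is a geometric progression running from $\ell_0^p$ to $\ell_1^{p-q}$. It is constant exactly when the two terms in \eqref{e:delta} coincide. Proposition \ref{p:multi} gives $W_p^p\lesssim\ell_0^p+\ell_1^{p-q}\lesssim s^{p\delta}$, with an additional factor $\log(2+1/s)$ in that case. This proves \eqref{e:kme}.

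We turn to optimality. For $\lambda\geq1$, the measures $\delta_0$ and $(1-\lambda^{-q})\delta_0+\lambda^{-q}\delta_{\lambda e_1}$ lie in $\Mom_{q,1}$. They satisfy $W_p=\lambda^{1-q/p}$ and $d_\beta=\sqrt2\,\lambda^{\beta-q}$. So no exponent larger than $\frac{q-p}{p(q-\beta)}$ is possible.

Next let $\chi$ be a smooth, even probability density supported in $B_1$, and let $\mu^\pm=(1\pm\sin\lambda x_1)\chi$. Testing against $\lambda^{-1}\sin\lambda x_1$ gives $W_p(\mu^+,\mu^-)\gtrsim\lambda^{-1}$ for large $\lambda$. The function $|\hat\sigma(\xi)|=|\hat\chi(\xi-\lambda e_1)-\hat\chi(\xi+\lambda e_1)|$ is bounded in $L^2$. It is at most $C_N\lambda^{-N}|\xi|$ for $|\xi|\leq\lambda/2$, because it vanishes at $0$ and $\hat\chi$ is a Schwartz function. By \eqref{e:fourier}, $d_\beta(\mu^+,\mu^-)\lesssim\lambda^{-d/2-\beta}$. So no exponent larger than $\frac2{d+2\beta}$ is possible.
\end{proof}

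\appendix

\section{Proof of the multiscale inequality}\label{s:app}

For nonnegative measures $\alpha,\alpha'$ of equal mass, we write $W_\infty(\alpha,\alpha')\leq t$ if they admit a coupling concentrated on $\{|x-y|\leq t\}$. By gluing, these bounds satisfy the triangle inequality. Moreover, if $W_\infty(\alpha,\alpha_1'+\alpha_2')\leq t$, then $\alpha=\alpha_1+\alpha_2$ with $W_\infty(\alpha_i,\alpha_i')\leq t$.

\begin{proof}[Proof of Proposition \ref{p:multi}]
Let $\pi_j(y)=y$ if $|y|>3\cdot2^j$, and $\pi_j(y)=0$ otherwise. Set $\mu_j=\pi_{j\#}(\eta_j*\mu)$ and $\nu_j=\pi_{j\#}(\eta_j*\nu)$. Then $W_\infty(\mu,\mu_j)\leq5\cdot2^j$, and similarly for $\nu$. Let $\alpha_j^\pm$ be the positive and negative parts of $\mu_j-\nu_j$. This signed measure has total mass zero, and its variation on $\R^d\setminus\{0\}$ is $D_j$. So $\alpha_j^+$ and $\alpha_j^-$ have the same mass, which is at most $D_j$.

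Let $U$ have density $\zeta$, and let $K_j$ be the Markov kernel sending $z$ to the law of $\pi_{j+1}(z+2^{j+1}U)$. It moves points by at most $8\cdot2^j$. We have
\[
\pi_{j+1}(y+2^{j+1}U)=\pi_{j+1}(\pi_j(y)+2^{j+1}U)\qquad\text{for all }y,
\]
since both sides vanish when $|y|\leq3\cdot2^j$. As $\eta_{j+1}$ is the convolution of $\eta_j$ with the law of $2^{j+1}U$, it follows that $\mu_{j+1}=\mu_jK_j$ and $\nu_{j+1}=\nu_jK_j$. Thus $\alpha_j^+K_j-\alpha_j^-K_j=\alpha_{j+1}^+-\alpha_{j+1}^-$. By minimality of the Jordan decomposition,
\begin{equation}\label{e:jordan}
\alpha_j^\pm K_j=\alpha_{j+1}^\pm+\tau_j ,
\end{equation}
for some measure $\tau_j\geq0$ of mass at most $D_j$.

Fix $j_0\in\Z$. We couple $\mu$ and $\nu$ in stages $j\geq j_0$, in such a way that the parts $\mu^j\leq\mu$ and $\nu^j\leq\nu$ left uncoupled after stage $j$ satisfy
\begin{equation}\label{e:induction}
W_\infty(\mu^j,\alpha_j^+)\leq8\cdot2^j,\qquad W_\infty(\nu^j,\alpha_j^-)\leq8\cdot2^j .
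\end{equation}
At stage $j_0$, we couple the parts of $\mu$ and $\nu$ that are sent to $\mu_{j_0}\wedge\nu_{j_0}$, at a cost of at most $(10\cdot2^{j_0})^p$.

Assume that \eqref{e:induction} holds for $j$. Then $W_\infty(\mu^j,\alpha_j^+K_j)\leq8\cdot2^{j+1}$. By \eqref{e:jordan}, $\mu^j$ splits into a part $\mu^{j+1}$ within this distance of $\alpha_{j+1}^+$, and a part within this distance of $\tau_j$. Split $\nu^j$ in the same way, and couple the two parts that are close to $\tau_j$. This costs at most $(32\cdot2^j)^pD_j$ and gives \eqref{e:induction} for $j+1$.

The mass of $\mu^j$ and $\nu^j$ is at most $D_j\leq(\mu+\nu)(\{|x|>2^j\})$, which tends to $0$ as $j\to\infty$. Since $\mu^j\leq\mu$ and $\nu^j\leq\nu$, their $p$-th moments tend to $0$ as well, and so does the cost of coupling them arbitrarily. Hence
\[
W_p^p(\mu,\nu)\leq(10\cdot2^{j_0})^p+32^p\sum_{j\geq j_0}2^{jp}D_j ,
\]
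and we let $j_0\to-\infty$.
\end{proof}

\end{document}
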